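\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\OCA}{\textsf{OCA}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\MA}{\textsf{MA}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Universal separable injectivity and Borel functions]
{On universal separable injectivity and the space of bounded Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A22, 46B26, 46M10, 03E15, 03E65}

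\begin{abstract}
The space $B[0,1]$ of bounded Borel functions is a $1$-separably injective
$C(K)$-space. We prove that under the Open Colouring Axiom it is not
universally separably injective, whatever the constant, and we determine
exactly which operators extend: an operator $t$ from a separable space $Y$
into $B[0,1]$ extends to every superspace of $Y$ if and only if the
functionals $t^*\delta_x$ form a norm separable set. In particular, all
operators $Y\to B[0,1]$ extend if and only if $Y^*$ is separable. The earlier
examples separating the two forms of injectivity were built by transfinite
recursion. We also prove, in \ZFC, a form of the $\ell_\infty$-upper-saturation
theorem which needs neither separability nor injectivity: an
infinite-dimensional subspace $Y$ of a Banach space $E$ lies in a copy of
$\ell_\infty$ inside $E$ if and only if the inclusion $Y\to E$ factors through
$\ell_\infty$.
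\end{abstract}

\maketitle

\section{Introduction}

Suppose that $Y\subset W$ are Banach spaces and $t:Y\to E$ is an operator. If
$t$ can be extended to $W$ whenever $W$ is separable, then $E$ is called
separably injective. If it is enough that $Y$ be separable, then $E$ is called
universally separably injective. The prefix $\lambda$ means that the norm need
not grow by more than the factor $\lambda$. Both classes were studied by
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno in
\cite{accgm,book}, and two theorems of \cite{accgm} concern us here. The first
says that an infinite-dimensional space is universally separably injective
exactly when each of its separable subspaces lies in a copy of $\ell_\infty$.
The second says that, consistently, some $1$-separably injective $C(K)$ is not
universally $1$-separably injective. By a result of Lindenstrauss \cite{lind64}
there is no such space under the continuum hypothesis.

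The second theorem was strengthened by Avil\'es and Koszmider \cite{ak}, who
obtained from $\MA+\neg\CH$ an infinite-dimensional $1$-separably injective
$C(K)$ with no copy of $\ell_\infty$. In both papers $K$ is the Stone space of
a Boolean algebra built by transfinite recursion, and the extension already
fails for an operator defined on a copy of $c_0$. That obstruction cannot occur
in a Dedekind $\sigma$-complete $C(K)$. In particular it says nothing about the
space $B[0,1]$ of bounded Borel functions, which is one of the natural
$1$-separably injective spaces listed in \cite[Section 4]{accgm}.

Our main result is that this classical space separates the two notions. Assuming
Todor\v{c}evi\'c's Open Colouring Axiom (\OCA), we prove in Section~\ref{main}
that:
\begin{itemize}
\item[a)] \emph{$B[0,1]$ is not universally separably injective. Indeed, the
inclusion of $C[0,1]$ into $B[0,1]$ does not factor through any injective
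space.}
\item[b)] \emph{An operator $t$ from a separable space $Y$ into $B[0,1]$ extends
to every superspace of $Y$ if and only if $\{t^*\delta_x:x\in[0,1]\}$ is norm
separable in $Y^*$.}
\end{itemize}
The ``if'' part of b) holds in \ZFC, so under \OCA\ extension fails as often as
it possibly can. The axiom cannot be replaced by $\neg\CH$. We do not decide
whether it can be replaced by $\MA+\neg\CH$.

In Section~\ref{local} we improve the first theorem quoted above. We show in
\ZFC\ that \emph{an infinite-dimensional subspace $Y$ of an arbitrary Banach
space $E$ lies in a copy of $\ell_\infty$ inside $E$ as soon as the inclusion
factors through $\ell_\infty$}. Together with b), this identifies the separable
subspaces of $B[0,1]$ which lie in a copy of $\ell_\infty$.
Section~\ref{basic}, also in \ZFC, shows that if b) fails for a single operator,
then $B[0,1]$ is universally separably injective with constant $1$, and that
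this amounts to the existence of a certain Borel family of finitely additive
probabilities. Section~\ref{means} shows that \OCA\ forbids such a family. The
axiom gives functions of maximal Wadge degree, and a diagonal argument extracts
from them a probability on a finite set which gives almost the same mass to one
third and to two thirds of the set.

The problem is related to that of Borel liftings. Shelah \cite{shelah}
constructed models with no Borel lifting for measure or for category, and Burke
and Shelah \cite{bs} constructed one with no positive linear Borel lifting for
Lebesgue measure. Statement a) excludes all bounded linear liftings, for every
ccc $\sigma$-ideal at once (Corollary~\ref{lift}). The operators we have to
exclude are neither multiplicative nor positive, and they need not vanish on
any ideal. From \cite{shelah,bs} we borrow the idea of prescribing a function
near a point except on a sequence of gaps which the lifting does not see.

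\section{Background}

Banach spaces are real, subspaces are closed, and operators are bounded and
linear. We call an operator $t:Y\to E$ \emph{extendible} if it extends to every
Banach space containing $Y$. This happens if and only if $t$ factors through an
injective space, which can be taken to be $\ell_\infty$ when $Y$ is separable.
A factorization $t=vu$ through $\ell_\infty$ gives extensions of norm at most
$\|u\|\|v\|$.

For a Polish space $X$, we write $B(X)$ for the space of bounded Borel functions
on $X$ with the supremum norm, and $\delta_x$ for evaluation at $x$. This is a
Dedekind $\sigma$-complete $C(K)$-space, and it is $1$-separably injective
\cite[Section 4]{accgm}. By the Borel isomorphism theorem it is isometric to
$B[0,1]$ whenever $X$ is uncountable.

Let $\Delta=2^\omega$, with a fixed compatible metric. For $s\in2^{<\omega}$ we
denote by $|s|$ its length and by $[s]$ the set of points of $\Delta$ extending
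$s$. A \emph{Cantor set} is a homeomorphic copy of $\Delta$. Throughout,
$D\subset\Delta$ is the countable dense set of eventually null sequences. We
regard $C(\Delta)$ as a subalgebra of $\ell_\infty(D)$, and
\[
\imath:C(\Delta)\longrightarrow B(\Delta)
\]
denotes the inclusion. Our reference for descriptive set theory is
\cite{kechris}. We often use that every uncountable Borel set contains a Cantor
set, and that every nonempty closed subset of $\Delta$ or of $\omega^\omega$ is
a retract.

\subsection{The Open Colouring Axiom}
\OCA\ is the following statement. \emph{If $S$ is a separable metrizable space
and a graph on $S$ is open as a subset of $S\times S$, then either $S$ has an
uncountable subset any two points of which are adjacent, or $S$ is a countable
union of sets containing no adjacent points.} It is consistent relative to
\ZFC, and it follows from the Proper Forcing Axiom \cite[Chapter 8]{todor}. We
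use it only in Lemma~\ref{universal}.

\subsection{Wadge reducibility}
Let $k=\{0,\dots,k-1\}$. A \emph{$k$-partition} is a Borel map $a:P\to k$
defined on a Cantor set $P\subset\Delta$. Given another one, $b:Q\to k$, we
write $a\le b$ if $a=b\circ\varphi$ for some continuous $\varphi:P\to Q$. We
call $a$ and $b$ equivalent if $a\le b\le a$. The following facts are known;
see \cite{km} for a complete description of this quasi-order.

\begin{lema}\label{wadge}
Let $k\ge1$.
\begin{itemize}
\item[(a)] There is no strictly decreasing infinite sequence of downward closed
families of $k$-partitions.
\item[(b)] There are at most $\aleph_1$ equivalence classes of $k$-partitions.
\end{itemize}
\end{lema}

\begin{proof}
By a theorem of van Engelen, Miller and Steel \cite[Theorem 3.2]{ems}, in every
sequence $(a_n)$ of Borel maps $\omega^\omega\to k$ there are $i<j$ such that
$a_i$ is continuously reducible to $a_j$. Composing with retractions, we see
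that the same holds for $k$-partitions. Thus $\le$ is well-founded and has no
infinite antichains. If $\W_0\supsetneq\W_1\supsetneq\cdots$ were downward
closed, any choice of $a_n\in\W_n\setminus\W_{n+1}$ would contradict the theorem.
This proves (a).

For (b), fix $1\le\xi<\omega_1$ and a universal $\boldsymbol\Sigma^0_\xi$ set
$U\subset\Delta\times\Delta$. For $e\in\Delta^k$ let $a_e(x)$ be the least $i$
with $(e_i,x)\in U$, or $0$ if there is none. Every $k$-partition is equivalent
to some $a_e$ for some $\xi$, so it suffices to count the classes for our fixed
$\xi$. In the Wadge game, player I plays the digits of a point $x$, while
player II plays digits or passes, and II wins if she produces a point $y$ with
$a_e(x)=a_{e'}(y)$. She has a winning strategy if and only if $a_e\le a_{e'}$.
By Borel determinacy, both this relation and its negation are
$\boldsymbol\Sigma^1_2$ in $(e,e')$. Strict reducibility is therefore a
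well-founded $\boldsymbol\Sigma^1_2$ relation on $\Delta^k$. Since
$\boldsymbol\Sigma^1_2$ sets are $\aleph_1$-Souslin, its rank is less than
$\omega_2$ by the Kunen--Martin theorem \cite[Section 31]{kechris}. Parameters
of the same rank give equivalent or incomparable partitions, so each rank
contributes finitely many classes.
\end{proof}

\section{Subspaces which lie in a copy of $\ell_\infty$}\label{local}

The proof of the upper-saturation theorem in \cite[Section 5]{accgm} begins by
finding a copy of $\ell_\infty$ whose sum with the given subspace is direct and
closed. In the version for larger cardinals \cite{aleph}, a supplement of this
kind is part of the hypothesis. For a general subspace there may be none. The
first case below is the argument of \cite{accgm}; in the remaining case we use
spectral theory.

\begin{teor}\label{upper}
Let $Y$ be an infinite-dimensional subspace of a Banach space $E$. Then $Y$ is
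contained in a subspace of $E$ isomorphic to $\ell_\infty$ if and only if the
inclusion $Y\to E$ factors through $\ell_\infty$.
\end{teor}

\begin{proof}
Only the sufficiency needs proof. Since $\ell_\infty$ is injective, we have
operators $u:E\to\ell_\infty$ and $v:\ell_\infty\to E$ with $vuy=y$ for all
$y\in Y$. Let $\pi:E\to E/Y$ be the quotient map.

Suppose first that $\pi v$ is not weakly compact. By Rosenthal's theorem
\cite{ros70}, it is an isomorphism on some copy of $\ell_\infty$. Hence there
is $w:\ell_\infty\to E$ such that $\pi w$ is an embedding, and $\pi w$ has a
left inverse by injectivity. This gives $q:E\to\ell_\infty$ with
$qw=\mathbf 1$ and $q|_Y=0$. Put
\[
v'=(\mathbf 1-wq)v,\qquad T=v'+w(\mathbf 1-uv').
\]
Then $qT=\mathbf 1-uv'$ and $(\mathbf 1-wq)T=v'$, so $q+u(\mathbf 1-wq)$ is a
left inverse of $T$. For $y\in Y$ we have $v'uy=y$, and hence $Tuy=y$. Thus
$\ran T$ is a copy of $\ell_\infty$ containing $Y$.

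Suppose now that $\pi v$ is weakly compact, and let $S=uv$. The operator
$\mathbf 1-vu$ factors through $\pi$, so $S-S^2=u(\mathbf 1-vu)v$ is weakly
compact. By the Dunford--Pettis property of $\ell_\infty$, the operator
$(S-S^2)^2$ is compact. The spectrum of the complexification of $S$ is
therefore countable, and it misses some circle $|z-1|=r$ with $0<r<1$. Let $R$
be the Riesz projection for the part of the spectrum inside this circle. As the
circle is symmetric about the real axis, $R$ acts on the real space
$\ell_\infty$.

The restriction of $S=uv$ to $\ran R$ is invertible, so $v$ is an isomorphism
on $\ran R$. Moreover, $\ran R$ contains all vectors fixed by $S$, and in
particular it contains $u(Y)$. Hence $Y\subset v(\ran R)$. Finally, $\ran R$ is
an infinite-dimensional complemented subspace of $\ell_\infty$, so it is
isomorphic to $\ell_\infty$ by Lindenstrauss' theorem \cite{lind67}.
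\end{proof}

When $E$ is universally separably injective and $Y$ is separable, the
factorization exists by definition, and one recovers the theorem of
\cite{accgm}.

\section{Basic extension properties of $B(X)$}\label{basic}

In this section $X$ is a Polish space and no additional axiom is used.

\begin{defin}
An operator $t:Y\to B(X)$ is \emph{tame} if $\{t^*\delta_x:x\in X\}$ is a norm
separable subset of $Y^*$.
\end{defin}

\begin{prop}\label{tame}
Every tame operator from a separable space into $B(X)$ is extendible.
\end{prop}

\begin{proof}
Let $t:Y\to B(X)$ be such an operator, let $W\supset Y$, and put
$\phi(x)=t^*\delta_x$. As $Y$ is separable, $x\mapsto\|\phi(x)-y^*\|$ is Borel
for each $y^*\in Y^*$. Since $\phi$ is bounded and has separable range, it is a
uniform limit of bounded, countably valued Borel maps. So we can write
$\phi=\sum_n\psi_n$, where each $\psi_n:X\to Y^*$ is a countably valued Borel
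map and $\sum_n\sup_x\|\psi_n(x)\|<\infty$. Replacing each value of $\psi_n$ by
a Hahn--Banach extension, we obtain maps $\Psi_n:X\to W^*$. Then
$Tw(x)=\sum_n\langle\Psi_n(x),w\rangle$ defines an extension $T:W\to B(X)$ of
$t$.
\end{proof}

The inclusion $\imath$ is not tame. We show next that it is the only non-tame
operator one has to examine.

\begin{prop}\label{wild}
If some extendible operator from a separable space into $B(X)$ is not tame, then
$\imath$ is extendible.
\end{prop}

\begin{proof}
Let $t:Y\to B(X)$ be such an operator. Regard $Y$ as a subspace of
$\ell_\infty$ and let $v:\ell_\infty\to B(X)$ extend $t$. The closed unital
subalgebra $A$ generated by $Y$ is isometric to $C(M)$ for some metric compact
space $M$. Refining the Polish topology of $X$ without changing its Borel sets,
we may assume that $vf$ is continuous for all $f\in A$.

There are $\varepsilon>0$ and an uncountable set $S\subset X$ such that
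\begin{equation}\label{apart}
\|t^*\delta_x-t^*\delta_{x'}\|>\varepsilon
\end{equation}
for distinct $x,x'\in S$. After removing countably many points, $S$ has no
isolated points. The pairs satisfying \eqref{apart} form an open set. We can
therefore choose open sets $U_s$ $(s\in2^{<\omega})$ meeting $S$, of diameter
at most $2^{-|s|}$ in a complete metric, such that
$\overline{U_{s0}}\cup\overline{U_{s1}}\subset U_s$ and \eqref{apart} holds on
$U_{s0}\times U_{s1}$. They determine a Cantor set $P\subset X$ any two points
of which satisfy \eqref{apart}.

Define $T:A\to C(P)$ by $Tf=(vf)|_P$. Then $T^*$ has nonseparable range. By a
theorem of Rosenthal \cite{ros72}, an operator on $C(M)$ with this property is
an isomorphism on some copy of $C(\Delta)$. By a theorem of Pe\l czy\'nski
\cite{pel}, every copy of $C(\Delta)$ in a separable space contains another one
which is complemented in the whole space. Hence there are operators
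$J:C(\Delta)\to A$ and $R:C(P)\to C(\Delta)$ with $RTJ=\mathbf 1$.

The formula $\widetilde Rb(x)=\int b\,d(R^*\delta_x)$ extends $R$ to an operator
$\widetilde R:B(P)\to B(\Delta)$, because the class of those $b$ for which
$\widetilde Rb$ is Borel is closed under bounded pointwise limits of sequences.
Now $\imath g=\widetilde R((vJg)|_P)$ is a factorization of $\imath$ through
$\ell_\infty$.
\end{proof}

\begin{defin}
A \emph{Borel system of means} is a family $(\mu_x)_{x\in\Delta}$ of finitely
additive probabilities, defined on all subsets of $D$, such that
$x\mapsto\mu_x(S)$ is Borel for every $S\subset D$, and $\mu_x(D\cap[x|n])=1$
for all $x$ and $n$.
\end{defin}

An extension of $\imath$ to $\ell_\infty(D)$ is given by signed measures. One
cannot simply pass to their variations, since these are suprema of uncountably
many Borel functions. We shall see that on a suitable Cantor set the variations
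can be computed up to countably many errors, which are then removed by
integration.

\begin{prop}\label{positive}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\imath$ is extendible.
\item[(b)] $\imath$ factors through $\ell_\infty$ by operators of norm one.
\item[(c)] $B(X)$ is universally $1$-separably injective for every Polish space
$X$.
\item[(d)] There is a Borel system of means.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $v:\ell_\infty(D)\to B(\Delta)$ extend $\imath$, and put
\[
\nu_x(f)=\lim_n v(1_{[x|n]}f)(x)\qquad(x\in\Delta,\ f\in\ell_\infty(D)).
\]
The limit exists because the differences $1_{[x|n]}f-1_{[x|n+1]}f$ are uniformly
bounded and disjointly supported. Each $\nu_x$ is a linear functional of norm at
most $\|v\|$, the functions $x\mapsto\nu_x(f)$ are Borel, and
\begin{equation}\label{module}
\nu_x(1)=1,\qquad \nu_x(gf)=g(x)\nu_x(f)\quad(g\in C(\Delta)).
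\end{equation}

For a Cantor set $P\subset\Delta$, let $\sigma(P)$ be the supremum of the
numbers $r$ such that $\{x\in P:\nu_x(f)>r\}$ is uncountable for some $f$ with
$\|f\|\le1$. Then $1\le\sigma(P)\le\|v\|$, and $\{x\in P:\nu_x(f)>\sigma(P)\}$
is countable whenever $\|f\|\le1$. Put $P_\varnothing=\Delta$. Given $P_s$,
choose $f_s$ with $\|f_s\|\le1$ such that the Borel set
\[
\{x\in P_s:\nu_x(f_s)>\sigma(P_s)-2^{-|s|}\}
\]
is uncountable, and choose inside it disjoint Cantor sets $P_{s0},P_{s1}$ of
diameter at most $2^{-|s|}$. Let $e:\Delta\to\Delta$ be the homeomorphic
embedding with $e(y)\in\bigcap_nP_{y|n}$. Then
\begin{equation}\label{norming}
\nu_{e(y)}(f_{y|n})>\sigma(P_{y|n})-2^{-n}\qquad(y\in\Delta,\ n<\omega).
\end{equation}
Define
\[
\lambda_y(f)=\limsup_n\nu_{e(y)}(f_{y|n}f).
\]
This is a Borel function of $y$, bounded by $\|v\|\|f\|$, and
$\lambda_y(1)\ge1$.

\smallskip
{\sc Claim.} \emph{Let $A$ be a separable closed subalgebra of $\ell_\infty(D)$
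containing $C(\Delta)$ and all the $f_s$. For all but countably many $y$, the
restriction of $\lambda_y$ to $A$ is linear and positive, and
$\lambda_y(g)=g(e(y))\lambda_y(1)$ for $g\in C(\Delta)$.}
\smallskip

Using a countable dense subset of the ball of $A$, we see that for all but
countably many $y$ the functional $\nu=\nu_{e(y)}|_A$ satisfies
$\|\nu\|\le\sigma(P_{y|n})$ for every $n$. Fix such a $y$. Represent $A$ as
$C(M)$ and $\nu$ as a measure $\theta\,d|\nu|$, where $\theta=\pm1$. Since
$1-\theta f_{y|n}\ge0$, inequality \eqref{norming} gives, for $f\in A$,
\[
\Bigl|\int f\,d|\nu|-\nu(f_{y|n}f)\Bigr|
\le\|f\|\int(1-\theta f_{y|n})\,d|\nu|\le2^{-n}\|f\|.
\]
So on $A$ the upper limit defining $\lambda_y$ is a limit, and
$\lambda_y=|\nu|$. The last assertion of the Claim follows from \eqref{module}.

Now fix a homeomorphism $(x,\tau)\mapsto\langle x,\tau\rangle$ of
$\Delta\times\Delta$ onto $\Delta$, and set
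\[
Uf(x)=\int_\Delta
\frac{\lambda_{\langle x,\tau\rangle}(f)}{\lambda_{\langle x,\tau\rangle}(1)}
\,d\tau,
\]
where $d\tau$ is the coin-tossing measure. Then $Uf\in B(\Delta)$. Any two
elements of $\ell_\infty(D)$ belong to an algebra as in the Claim, and countable
sets are null. Hence $U$ is linear and positive. As $U1=1$, its norm is one.
Since $e(\Delta)$ is a retract of $\Delta$, there is a continuous
$\pi:\Delta\to\Delta$ with $\pi(e\langle x,\tau\rangle)=x$ for all $x,\tau$. By
the Claim, $U(g\circ\pi)=g$ for $g\in C(\Delta)$. This proves (b).

(b)$\Rightarrow$(c). Let $t:Y\to B(X)$ have norm one, with $Y$ separable. Take a
continuous map $\rho$ of $\Delta$ onto the ball of $Y^*$ with its weak* topology.
It has a Borel right inverse, so there is a Borel map $\gamma:X\to\Delta$ with
$\rho(\gamma(x))=t^*\delta_x$. Then $t$ is the composition of the contraction
$y\mapsto\langle\rho(\cdot),y\rangle$, the operator $\imath$, and the contraction
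$b\mapsto b\circ\gamma$.

(c)$\Rightarrow$(d). Let $V:\ell_\infty(D)\to B(\Delta)$ be an extension of
$\imath$ of norm one. It is positive because $V1=1$. Put $\mu_x(S)=V1_S(x)$.

(d)$\Rightarrow$(a). The formula $Vf(x)=\int f\,d\mu_x$ extends $\imath$ to
$\ell_\infty(D)$.
\end{proof}

\section{Borel systems of means}\label{means}

Throughout this section we suppose that $(\mu_x)$ is a Borel system of means.
For a nonempty finite set $F$, let $\Prob(F)$ be the set of probabilities on $F$
with the $\ell_1$ distance. Each $f:D\to F$ induces a Borel map
\[
\widehat f:\Delta\to\Prob(F),\qquad \widehat f(x)(A)=\mu_x(f^{-1}(A)).
\]
If $f$ and $g$ agree outside a $\mu_x$-null set, then
$\widehat f(x)=\widehat g(x)$. This is so, in particular, when they agree at all
points of $D$ close enough to $x$.

\subsection{Stable sets}
In this subsection and the next we fix $F$, a number $\varepsilon>0$, and a
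Borel map $q:\Prob(F)\to k$, with $k$ finite, whose fibres have diameter at most
$\varepsilon$. Let $P\subset\Delta\setminus D$ be a Cantor set. For $f:D\to F$
consider the $k$-partition
\[
c(f,P)=q\circ\widehat f\,|_P.
\]
Let $\F(P)$ be the set of those $f:D\to F$ which are constant on $D\cap[s]$
whenever $[s]\cap P=\varnothing$, and put
\[
\W(P)=\{a:\ a\le c(f,P)\text{ for some }f\in\F(P)\}.
\]
If $Q\subset P$, then $\F(Q)\subset\F(P)$ and $c(f,Q)\le c(f,P)$, so that
$\W(Q)\subset\W(P)$.

\begin{defin}
A Cantor set $P\subset\Delta\setminus D$ is \emph{stable} if $\W(Q)=\W(P)$ for
every Cantor set $Q\subset P$.
\end{defin}

By Lemma~\ref{wadge}(a), every Cantor set in $\Delta\setminus D$ contains a
stable one. Cantor subsets of a stable set are stable.

\begin{lema}\label{glue}
Let $P$ be stable.
\begin{itemize}
\item[(a)] There are Cantor sets $Q_i\subset P$ $(i<\omega)$, with diameters
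tending to zero, such that for any choice of $f_i\in\F(Q_i)$ there is
$f\in\F(P)$ with $c(f,Q_i)=c(f_i,Q_i)$ for all $i$.
\item[(b)] There is a nondecreasing sequence $(a_\alpha)_{\alpha<\omega_1}$
cofinal in $\W(P)$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Choose pairwise disjoint sets $[s_i]$ which meet $P$, and put
$Q_i=P\cap[s_i]$. Let $f$ equal $f_i$ on $D\cap[s_i]$ and be constant on the
rest of $D$. Then $\widehat f=\widehat{f_i}$ on $[s_i]$. A set $[s]$ which
misses $P$ contains no $[s_i]$, so it is either contained in one of them or
disjoint from all of them. Hence $f\in\F(P)$.

(b) Since $\W(Q_i)=\W(P)$, part (a) shows that every countable subset of $\W(P)$
has an upper bound in $\W(P)$. Now apply Lemma~\ref{wadge}(b).
\end{proof}

\subsection{Functions of maximal degree}
Fix a stable set $P$. We want to glue together $\aleph_1$ functions, rather than
countably many. For this we need a compact space of partial functions from $D$
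to $F$. In the next definition $*$ stands for ``left undefined'' and $\infty$
for ``not yet decided''.

\begin{defin}
A \emph{labelling} is a map $z:2^{<\omega}\to F\cup\{*,\infty\}$ with
$z(\varnothing)=\infty$ such that, for every $s$:
\begin{itemize}
\item if $z(s)\ne\infty$, then $z(s0)=z(s1)=z(s)$;
\item if $z(s)=\infty$, then $[s]$ meets $P$, and $z(s0)=\infty$ or
$z(s1)=\infty$.
\end{itemize}
Two labellings $z,z'$ are \emph{linked} if there is $m$ such that every $s$ of
length $m$ satisfies $z(s)=*$, or $z'(s)=*$, or $z(s)=z'(s)\in F$.
\end{defin}

The labellings form a compact metrizable space $\Z$ in the product topology. A
\emph{pattern} of height $m$ is the restriction of a labelling to the nodes of
length at most $m$. The sets $[p]$ of labellings extending a pattern $p$ form a
countable base of $\Z$. An \emph{exit} of a labelling, or of a pattern, is a
minimal node whose label is not $\infty$. A labelling is determined by its
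$\infty$-nodes and the labels of its exits, and the latter can be changed freely
within $F\cup\{*\}$.

The points all of whose initial segments have label $\infty$ form a nonempty
closed set $N_z\subset P$. Since $D\cap P=\varnothing$, each $d\in D$ extends
exactly one exit, whose label we denote by $z(d)$. We say that $f:D\to F$
\emph{obeys} $z$ if $f(d)=z(d)$ whenever $z(d)\in F$.

\begin{lema}\label{linked}
The linked pairs form an open subset of $\Z\times\Z$ which meets $[p]\times[p]$
for every pattern $p$. For any family of pairwise linked labellings there is
$f\in\F(P)$ which obeys all of them.
\end{lema}

\begin{proof}
Openness is clear. Let $p$ have height $m$. For each $\infty$-node $s$ of length
$m$ choose distinct points $x_s^0,x_s^1\in P\cap[s]$. For $i=0,1$ let
$z^i\in[p]$ give the label $\infty$ to those extensions of $s$ which are initial
segments of $x_s^i$, and the label $*$ to the other extensions of $s$. Any level
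at which each $x^0_s$ has split from $x^1_s$ shows that $z^0$ and $z^1$ are
linked.

If $z,z'$ are linked and $z(d),z'(d)\in F$, then $z(d)=z'(d)$. Given a pairwise
linked family, we may therefore put $f(d)=z(d)$ if $z(d)\in F$ for some member
$z$, and give $f$ a fixed value elsewhere. If $[s]$ misses $P$, then every map
$d\mapsto z(d)$ is constant on $D\cap[s]$, and hence so is $f$.
\end{proof}

\begin{lema}\label{nonmeagre}
For each $a\in\W(P)$ the set
\[
Z(a)=\{z\in\Z:\ a\le c(f,P)\text{ for every }f:D\to F\text{ which obeys }z\}
\]
is nonmeagre in $\Z$.
\end{lema}

\begin{proof}
Let $G_0\supset G_1\supset\cdots$ be dense open subsets of $\Z$. We must find a
point of $Z(a)$ in their intersection. We first construct patterns
$p_0\subset p_1\subset\cdots$ of heights $0=m_0<m_1<\cdots$ such that:
\begin{itemize}
\item[(i)] $z\in G_j$ whenever $z$ has the same $\infty$-nodes as $p_{j+1}$ up
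to length $m_{j+1}$, and the same labels as $p_{j+1}$ at the exits with length
in $(m_j,m_{j+1}]$;
\item[(ii)] every $\infty$-node of $p_j$ has two incomparable extensions which
are $\infty$-nodes of $p_{j+1}$.
\end{itemize}
Given $p_j$, there are finitely many ways of relabelling its exits, and we treat
them in turn, starting from the pattern $p_j$. At each step we apply the
relabelling to the current pattern, extend the result to a pattern $p$ with
$[p]\subset G_j$, and then restore the original labels at the exits of $p_j$.
Every extension of the final pattern satisfies (i). Since $P$ is perfect, some
proper extension also satisfies (ii), and we take it as $p_{j+1}$.

Let $y=\bigcup_jp_j$. By (ii), $N=N_y$ is a Cantor set. Call the exits of $y$
with length in $(m_j,m_{j+1}]$ the $j$-th \emph{block}. For $A\subset\omega$,
let $D_A$ be the set of those $d\in D$ which extend an exit of the $j$-th block
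for some $j\in A$. If $A$ is finite, then $D_A$ is contained in a clopen set
disjoint from $N$, so $\mu_x(D_A)=0$ for $x\in N$. Consequently, if
$A_1,\dots,A_r$ are pairwise almost disjoint, then
\[
\mu_x(D_{A_1})+\dots+\mu_x(D_{A_r})\le1\qquad(x\in N).
\]
Take an uncountable almost disjoint family of infinite subsets of $\omega$, and
integrate this inequality against a nonatomic Borel probability on $N$. We find
a member $A$ of the family such that $\mu_x(D_A)=0$ for almost every $x\in N$.
These points form an uncountable Borel set, so there is a Cantor set
$Q\subset N$ with
\begin{equation}\label{null}
\mu_x(D_A)=0\qquad(x\in Q).
\end{equation}

By stability $a\in\W(Q)$, so $a\le c(g,Q)$ for some $g\in\F(Q)$. If $s$ is an
exit of $y$, then $[s]$ misses $Q$, and thus $g$ is constant on $D\cap[s]$. Let
$z$ be the labelling obtained from $y$ by using this constant as the label of
$s$, for every exit $s$ in a block with index outside $A$. The blocks with index
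in $A$ keep their labels. By (i), $z\in G_j$ for all $j\in A$, and hence for all
$j$. If $f$ obeys $z$, then $f=g$ outside $D_A$, and \eqref{null} gives
\[
a\le c(g,Q)=c(f,Q)\le c(f,P).
\]
Thus $z\in Z(a)$.
\end{proof}

\begin{lema}[\OCA]\label{universal}
There is $f\in\F(P)$ such that for every $a\in\W(P)$ and every $\delta>0$ one
has $a\le c(f,Q)$ for some Cantor set $Q\subset P$ of diameter less than
$\delta$.
\end{lema}

\begin{proof}
It suffices to find $f\in\F(P)$ with $a\le c(f,P)$ for all $a\in\W(P)$. Indeed,
we can then apply this to each of the stable sets $Q_i$ of
Lemma~\ref{glue}(a), and glue the resulting functions.

Take $(a_\alpha)$ as in Lemma~\ref{glue}(b) and distinct real numbers $r_\alpha$
$(\alpha<\omega_1)$. Consider the separable metrizable space
\[
S=\{(z,r_\alpha):\alpha<\omega_1,\ z\in Z(a_\alpha)\}\subset\Z\times\R.
\]
Declare $(z,r)$ and $(z',r')$ adjacent if $r\ne r'$ and $z,z'$ are linked. This
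graph is open.

Suppose that $S=\bigcup_nS_n$. By Lemma~\ref{nonmeagre}, for each $\alpha$ there
are $n$ and a pattern $p$ such that $\{z:(z,r_\alpha)\in S_n\}$ is dense in
$[p]$. Two different ordinals share the same $n$ and $p$, and then
Lemma~\ref{linked} provides two adjacent points in $S_n$. So the second
alternative of \OCA\ fails.

Hence there are an uncountable set $I\subset\omega_1$ and pairwise linked
labellings $z_\alpha\in Z(a_\alpha)$, $\alpha\in I$. Let $f\in\F(P)$ obey all of
them. Then $a_\alpha\le c(f,P)$ for every $\alpha\in I$, and these $a_\alpha$
are cofinal in $\W(P)$.
\end{proof}

\subsection{The diagonal argument}
We now compose infinitely many reductions and apply the Baire property, as in
the Martin--Monk proof that the Wadge order is well-founded
\cite[Section 21.E]{kechris}. That proof relies on the fact that complementation
has no fixed point, whereas every affine self-map of $\Prob(F)$ has one. For
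this reason we let the sets $F$ grow and use all the surjections between them.

\begin{teor}[\OCA]\label{nomeans}
There is no Borel system of means.
\end{teor}

\begin{proof}
Suppose there is one. Put $\eta=1/10$, $\varepsilon_n=2^{-n-1}\eta$ and
$F_n=\{1,\dots,2\cdot3^n\}$ for $n\ge0$. We write $c_n,\F_n,\W_n$ for the objects
associated above with $F_n$ and $\varepsilon_n$. Choose Cantor sets
$\Delta\setminus D\supset P_0\supset P_1\supset\cdots$ such that $P_n$ is stable
for $\W_n$. Let $f_n\in\F_n(P_n)$ be given by Lemma~\ref{universal}, and put
$h_n=\widehat{f_n}$.

Let $\Gamma_n$ be the finite set of all surjections $F_{n+1}\to F_n$. Each
$g\in\Gamma_n$ induces a nonexpansive map $g_*:\Prob(F_{n+1})\to\Prob(F_n)$, and
$\widehat{g\circ f_{n+1}}=g_*h_{n+1}$. Since $g\circ f_{n+1}\in\F_n(P_{n+1})$,
the partition $c_n(g\circ f_{n+1},P_{n+1})$ belongs to $\W_n(P_n)$. By the choice
of $f_n$, there is a continuous map $\varphi_g:P_{n+1}\to P_n$, whose range has
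diameter as small as we please, such that
\begin{equation}\label{step}
\|h_n(\varphi_g(x))-g_*h_{n+1}(x)\|_1\le\varepsilon_n\qquad(x\in P_{n+1}).
\end{equation}
We choose these maps by induction on $n$. The finitely many compositions of maps
chosen before stage $n$ are uniformly continuous. So we can arrange that the set
\begin{equation}\label{small}
\varphi_{g_m}\circ\dots\circ\varphi_{g_n}(P_{n+1})
\end{equation}
has diameter at most $2^{-n}$ whenever $m\le n$ and $g_i\in\Gamma_i$ for
$m\le i\le n$.

Consider the compact space $\Omega=\prod_n\Gamma_n$. For $w=(g_n)\in\Omega$ and
fixed $m$, the compact sets \eqref{small} decrease to a point $x_m(w)\in P_m$.
This point is a continuous function of $w$, it depends only on $(g_n)_{n\ge m}$,
and $x_m(w)=\varphi_{g_m}(x_{m+1}(w))$. Define a Borel function
$H:\Omega\to[0,1]$ by
\[
H(w)=h_0(x_0(w))(\{1\}).
\]
Iterating \eqref{step} we obtain, for every $n$,
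\begin{equation}\label{iterate}
\bigl|H(w)-h_{n+1}(x_{n+1}(w))\bigl((g_0\circ\dots\circ g_n)^{-1}(1)\bigr)\bigr|
\le\eta.
\end{equation}

By the Baire property there is an interval $J$ of length $\eta$ such that
$H^{-1}(J)$ is comeagre in a basic open set, given by fixing the coordinates
$g_0,\dots,g_{n-1}$ for some $n\ge1$. As $\Gamma_n$ is finite, there is a single
$w'\in\prod_{i>n}\Gamma_i$ such that
\[
H(g_0,\dots,g_{n-1},g,w')\in J\qquad\text{for all }g\in\Gamma_n.
\]
The point $x_{n+1}$ is the same for all these sequences. Let
$\theta=h_{n+1}(x_{n+1})$, a probability on $F_{n+1}$, and let
$G=g_0\circ\dots\circ g_{n-1}$, a surjection of $F_n$ onto $\{1,2\}$.

Split $F_{n+1}$ into three sets $A_1,A_2,A_3$ of cardinality $|F_n|$. If $A$ is
one of them, or the union of two of them, then some $g\in\Gamma_n$ maps $A$ onto
$G^{-1}(1)$ and the complement of $A$ onto $G^{-1}(2)$. By \eqref{iterate},
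$\theta(A)$ is within $\eta$ of $J$. Therefore, for $i\ne j$,
\[
\theta(A_i)=\theta(A_i\cup A_j)-\theta(A_j)\le3\eta.
\]
Adding over $i$ gives $1\le9\eta$, a contradiction.
\end{proof}

\section{A classical space which is $1$-separably injective but not universally
separably injective}\label{main}

\begin{teor}[\OCA]\label{mainthm}
Let $X$ be a Polish space and $Y$ a separable Banach space. An operator
$t:Y\to B(X)$ extends to every superspace of $Y$ if and only if
$\{t^*\delta_x:x\in X\}$ is norm separable. In particular, if $X$ is
uncountable, then $B(X)$ is $1$-separably injective but not universally
separably injective.
\end{teor}

\begin{proof}
The sufficiency is Proposition~\ref{tame}. By Theorem~\ref{nomeans} and
Proposition~\ref{positive}, $\imath$ is not extendible, so the necessity follows
from Proposition~\ref{wild}. If $X$ is uncountable, then $B(X)$ is isometric to
$B(\Delta)$, and $\imath$ shows that it is not universally separably injective.
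\end{proof}

\begin{cor}[\OCA]
Let $Y$ be a separable Banach space.
\begin{itemize}
\item[(a)] Every operator $Y\to B[0,1]$ is extendible if and only if $Y^*$ is
separable.
\item[(b)] If $Y$ is an infinite-dimensional subspace of $B[0,1]$, then $Y$ lies
in a copy of $\ell_\infty$ inside $B[0,1]$ if and only if the point evaluations
form a norm separable subset of $Y^*$.
\item[(c)] No space $E$ with $C[0,1]\subset E\subset B[0,1]$ is universally
separably injective.
\end{itemize}
\end{cor}

\begin{proof}
(a) If $Y^*$ is separable, all the operators in question are tame. Otherwise let
$X$ be the ball of $Y^*$ with its weak* topology. The canonical operator
$Y\to B(X)$ is not tame, and $B(X)$ is isometric to $B[0,1]$. Part (b) follows
from Theorems~\ref{upper} and~\ref{mainthm}. In (c), such a space would make the
inclusion $C[0,1]\to B[0,1]$ extendible, and this inclusion is not tame.
\end{proof}

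We finish with the relation to liftings. Let $\mathscr I$ be a proper
$\sigma$-ideal of Borel subsets of a Polish space $X$ which contains the
singletons and whose quotient algebra is ccc. Let $L_\infty(\mathscr I)$ be the
quotient of $B(X)$ by the functions which vanish outside a member of
$\mathscr I$. The quotient algebra is complete, so $L_\infty(\mathscr I)$ is
injective.

\begin{cor}\label{lift}
If the quotient map $B(X)\to L_\infty(\mathscr I)$ has a bounded linear right
inverse, then $B[0,1]$ is universally $1$-separably injective. Hence, under
\OCA, there is no such right inverse.
\end{cor}

\begin{proof}
Since $X$ is uncountable, we may assume that $X=\Delta$. Let $\rho$ be a right
inverse. As $C(\Delta)$ is separable, there is a member of $\mathscr I$ outside
which $\rho[g]=g$ for all $g\in C(\Delta)$. Its complement is an uncountable
Borel set, so it contains a Cantor set $P$. If $r:\Delta\to P$ is a retraction,
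then $g=(\rho[g\circ r])|_P$ for every $g\in C(P)$. Thus the inclusion
$C(P)\to B(P)$ factors through $L_\infty(\mathscr I)$, and
Proposition~\ref{positive} applies.
\end{proof}

\begin{remark}
(1) Carlson, Frankiewicz and Zbierski \cite{cfz} proved that $\neg\CH$ is
consistent with the existence of a Borel lifting for Lebesgue measure. By
Corollary~\ref{lift}, $B[0,1]$ is universally $1$-separably injective in their
model. So Theorem~\ref{mainthm} does not follow from $\neg\CH$.

(2) The space of \cite{ak} contains no copy of $\ell_\infty$, so by
Theorem~\ref{upper} no embedding of $c_0$ into it is extendible. The failure in
$B[0,1]$ is of a different kind. By Proposition~\ref{tame} and
Theorem~\ref{upper}, every infinite-dimensional subspace of $B[0,1]$ with
separable dual lies in a copy of $\ell_\infty$, although under \OCA\ the
subspace $C[0,1]$ does not.
\end{remark}

\begin{thebibliography}{99}

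\bibitem{accgm} A. Avil\'es, F. Cabello S\'anchez, J.M.F. Castillo,
M. Gonz\'alez and Y. Moreno, \emph{On separably injective Banach spaces},
Adv. Math. 234 (2013), 192--216; corrigendum, Adv. Math. 318 (2017), 737--747.

\bibitem{aleph} A. Avil\'es, F. Cabello S\'anchez, J.M.F. Castillo,
M. Gonz\'alez and Y. Moreno, \emph{$\aleph$-injective Banach spaces and
$\aleph$-projective compacta}, Rev. Mat. Iberoam. 31 (2015), 575--600.

\bibitem{book} A. Avil\'es, F. Cabello S\'anchez, J.M.F. Castillo,
M. Gonz\'alez and Y. Moreno, \emph{Separably injective Banach spaces},
Lecture Notes in Math. 2132, Springer, 2016.

\bibitem{ak} A. Avil\'es and P. Koszmider, \emph{A $1$-separably injective space
that does not contain $\ell_\infty$}, Bull. London Math. Soc. 50 (2018),
249--260.

\bibitem{bs} M.R. Burke and S. Shelah, \emph{Linear liftings for non-complete
probability spaces}, Israel J. Math. 79 (1992), 289--296.

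\bibitem{cfz} T. Carlson, R. Frankiewicz and P. Zbierski, \emph{Borel liftings
of the measure algebra and the failure of the continuum hypothesis},
Proc. Amer. Math. Soc. 120 (1994), 1247--1250.

\bibitem{ems} F. van Engelen, A.W. Miller and J. Steel, \emph{Rigid Borel sets
and better quasiorder theory}, in Logic and Combinatorics, Contemp. Math. 65,
Amer. Math. Soc., 1987, pp. 199--222.

\bibitem{kechris} A.S. Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Math. 156, Springer, 1995.

\bibitem{km} T. Kihara and A. Montalb\'an, \emph{On the structure of the Wadge
degrees of bqo-valued Borel functions}, Trans. Amer. Math. Soc. 371 (2019),
7885--7923.

\bibitem{lind64} J. Lindenstrauss, \emph{On the extension of operators with
range in a $C(K)$ space}, Proc. Amer. Math. Soc. 15 (1964), 218--225.

\bibitem{lind67} J. Lindenstrauss, \emph{On complemented subspaces of $m$},
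Israel J. Math. 5 (1967), 153--156.

\bibitem{pel} A. Pe\l czy\'nski, \emph{On $C(S)$-subspaces of separable Banach
spaces}, Studia Math. 31 (1968), 513--522.

\bibitem{ros70} H.P. Rosenthal, \emph{On relatively disjoint families of
measures, with some applications to Banach space theory}, Studia Math. 37
(1970), 13--36.

\bibitem{ros72} H.P. Rosenthal, \emph{On factors of $C([0,1])$ with
non-separable dual}, Israel J. Math. 13 (1972), 361--378; correction,
ibid. 21 (1975), 93--94.

\bibitem{shelah} S. Shelah, \emph{Lifting problem of the measure algebra},
Israel J. Math. 45 (1983), 90--96.

\bibitem{todor} S. Todor\v{c}evi\'c, \emph{Partition problems in topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}
\end{document}
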